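\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\EE{{\mathcal E}}
\def\SP{{\mathcal S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Weyl--von Neumann theorem]{The Weyl--von Neumann theorem for complex symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, after a compact symmetric perturbation of arbitrarily small norm, every
complex symmetric operator has a $C$-orthonormal sequence of eigenvectors in which the
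expansion of each vector, suitably grouped, is Ces\`aro summable. An example shows that
summability cannot be improved to convergence. If one asks only for completeness of the
eigenvectors, the perturbation can be taken in all the Schatten classes $\SP_p$, $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a Hilbert space is complex symmetric when it is symmetric for
the bilinear form $[x,y]=\langle x,Cy\rangle$ attached to some conjugation $C$. The class,
whose systematic study goes back to Garcia and Putinar~\cite{GP}, contains the normal,
Hankel and truncated Toeplitz operators. Eigenvectors belonging to distinct eigenvalues are
orthogonal for the form, so the natural substitute for the spectral theorem is an expansion
\begin{equation}\label{eq:exp}
x\sim\sum_n[x,e_n]e_n,\qquad Te_n=\lambda_ne_n,\qquad [e_m,e_n]=\delta_{mn};
\end{equation}
see~\cite{GP2}, and~\cite{GPP} for the role of such systems in physics. There may of course
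be no eigenvectors at all. For selfadjoint and normal operators the theorems of Weyl,
von Neumann and Berg~\cite{Berg} remove this difficulty by a small compact perturbation.

No comparable result seems to be known for complex symmetric operators in general. Chevrot,
Fricain and Timotin~\cite{CFT} obtained a functional model, by showing that complex symmetry
of a contraction amounts to symmetry of its characteristic function; but that function is
usually no simpler than the operator. Garcia~\cite{Ga} asked for a model theory comparable
to the spectral theorem, and suggested truncated Toeplitz operators as building blocks.
O'Loughlin~\cite{OL} has shown that these do not suffice up to unitary equivalence, even for
matrices, although in finite dimension they do suffice up to complex orthogonal equivalence.
Wang and Zhu~\cite[Theorem 4.1]{WZ} proved the Weyl--von Neumann--Berg theorem for
$C$-symmetric operators that are \emph{normal}. Finally, complex symmetric operators are
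biquasitriangular, so by the theory of Apostol, Foias and Voiculescu they are limits of
operators similar to normal ones, and compact perturbations of bitriangular
ones~\cite{He,DH}. Those approximants are not symmetric, and the theory says nothing about
the convergence of expansions.

The aim of this paper is to prove the Weyl--von Neumann theorem for the whole class. We show
that every $C$-symmetric operator has a small compact $C$-symmetric perturbation for which
the series~\eqref{eq:exp}, with parentheses independent of $x$, is Ces\`aro summable to $x$
for every vector $x$. This is the correct form of the statement: we construct a complex
symmetric operator none of whose compact perturbations has a basis of eigenvectors, even
with parentheses. The proof rests on a norm approximation theorem, according to which every
$C$-symmetric contraction is within $\delta$ of an operator $ODO^t$, with $D$ diagonal and
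$O$ complex orthogonal, where $\|O\|$ and the number of eigenvalues are bounded in terms of
$\delta$ alone. The latter bound also gives a complete system~\eqref{eq:exp} after a
perturbation lying in all the Schatten classes $\SP_p$, $p>2$. This is false for $p=1$, and we
do not decide the range $1<p\le2$.

Section~2 collects notation and two known approximation theorems. Section~3 states the main
theorem and the norm approximation theorem, and derives the first, together with two
corollaries, from the second. The second is proved in Sections~4 and~5. The example occupies
Section~6.

\section{Preliminaries}

\subsection{Complex symmetric operators}
All Hilbert spaces are separable, and carry a conjugation (an antilinear isometric
involution) denoted by $C$. Unless stated otherwise, a direct sum carries the direct sum of
the conjugations. We write $X^{(\infty)}=X\oplus X\oplus\cdots$, and $\|\cdot\|_p$ for the norm
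of the Schatten class $\SP_p$. The letter $c$ denotes absolute constants.

The form $[x,y]=\langle x,Cy\rangle$ is bilinear and symmetric, and the \emph{transpose}
$X^t=CX^*C$ satisfies $[Xx,y]=[x,X^ty]$ and $\|X^t\|=\|X\|$. We say that $T$ is
\emph{symmetric} if $T^t=T$, that is, if $T$ is $C$-symmetric in the sense of~\cite{GP}. Then
$T^*$ and the Riesz idempotents of $T$ are symmetric, and $\ker(T-\lambda)^*=C\ker(T-\lambda)$.
An invertible operator $O$, possibly between two spaces, is \emph{orthogonal} if $O^{-1}=O^t$.
We write $T\simeq T'$ if $T'=OTO^t$ with $O$ orthogonal. A sequence $(e_n)$ is
\emph{$C$-orthonormal} if $[e_m,e_n]=\delta_{mn}$.

A closed subspace $F$ is \emph{real} if $CF=F$; equivalently, the orthogonal projection $P_F$
is symmetric. A real subspace has a real orthonormal basis, that is, one fixed by
$C$~\cite{GP}. If the range of a symmetric idempotent $\Pi$ is invariant for a symmetric
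operator $T$, then $\Pi$ commutes with $T$, as one sees by transposing $T\Pi=\Pi T\Pi$.

\begin{Lem}\label{le:straight}
Let $P_1,\dots,P_m$ be symmetric idempotents with sum $I$ and $P_iP_j=0$ for $i\ne j$. There
is an orthogonal operator $O$, with $\|O\|^2\le m\max_j\|P_j\|$, such that each $O^tP_jO$ is
the orthogonal projection onto a real subspace.
\end{Lem}

\begin{proof}
Put $G=\sum_jP_j^*P_j$, so that $m^{-1}I\le G\le m\max_j\|P_j\|^2I$. We have $GP_j=P_j^*G$
and, by transposition, $P_jG^t=G^tP_j^*$. Hence $Z=G^tG$ commutes with every $P_j$. Let
$X=GZ^{-1/2}$ be the geometric mean $G\,\#\,(G^t)^{-1}$ (see~\cite{KA}). Then $X$ is positive
and invertible, and $XP_j=P_j^*X$. The mean is monotone, is symmetric in its arguments and
commutes with inversion. Therefore $\|X\|\le m\max_j\|P_j\|$ and $X^t=G^t\,\#\,G^{-1}=X^{-1}$.
So $O=X^{-1/2}$ is orthogonal, $\|O\|^2=\|X\|$, and the idempotents
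$O^tP_jO=X^{1/2}P_jX^{-1/2}$ are both selfadjoint and symmetric.
\end{proof}

\subsection{Isotropic subspaces}
A closed subspace $L\subset\HH$ is \emph{isotropic} if the form vanishes on it, that is, if
$L\perp CL$. Then $\HH=L\oplus\HH_0\oplus CL$, where $\HH_0$ is real and $L\oplus\HH_0$ is the
annihilator of $L$ for the form. If $L$ is invariant for a symmetric operator $T$, then
\begin{equation}\label{eq:tri}
T=\begin{pmatrix}A&*&*\\0&T_0&*\\0&0&A^t\end{pmatrix},
\end{equation}
where $T_0$ is symmetric and $A^t=CA^*C$ acts on $CL$. We may replace $A$ by any operator $A'$
(and $A^t$ accordingly), and $T_0$ by any symmetric $T_0'$. The result is a symmetric operator
at distance $\max(\|A-A'\|,\|T_0-T_0'\|)$ from $T$.

For an arbitrary operator $A$ on $\EE$, let $h(A)=A\oplus A^t$ act on $\EE\oplus\EE$ endowed with
the conjugation $(x,y)\mapsto(Cy,Cx)$. Then $h(A)$ is symmetric and $\EE\oplus\{0\}$ is an
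invariant isotropic subspace. Moreover,
\begin{equation}\label{eq:h}
h(WAW^{-1})\simeq h(A)\ \text{ for $W$ invertible},\qquad
h(A)\simeq A\oplus A\ \text{ for $A$ symmetric}.
\end{equation}
The equivalences are given by $W\oplus(W^t)^{-1}$ and by
$(x,y)\mapsto2^{-1/2}(x+iy,x-iy)$ respectively.

\subsection{Two approximation theorems}
The first is Voiculescu's theorem~\cite{Vo76} over the real field, which is covered
by Kasparov~\cite[Theorem 6]{Kas}.

\begin{Thm}\label{th:V}
Let $\mathcal A$ be a separable real $C^*$-algebra of operators on an infinite dimensional real
Hilbert space, containing $I$ and the compact operators. Let $\rho$ be a unital
$*$-representation of $\mathcal A$ on a real Hilbert space, vanishing on the compact operators.
There are surjective real linear isometries $U_n$ such that
$\|a-U_n(a\oplus\rho(a))U_n^*\|\to0$ for all $a\in\mathcal A$.
\end{Thm}

If $T$ is symmetric, then $\re T$ and $\im T$ commute with $C$, and so act on the real Hilbert
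space $\{x:Cx=x\}$. Let $\mathcal A$ be generated by them, $I$ and the compact operators, and
let the kernel of $\rho$ consist exactly of the compact operators. The complexified operator
$R=\rho(\re T)+i\rho(\im T)$ is symmetric, and its spectrum is the essential spectrum
$\sigma_e(T)$. By Theorem~\ref{th:V}, applied to $\rho^{(\infty)}$,
\begin{equation}\label{eq:V}
T=\lim_nU_n(T\oplus R^{(\infty)})U_n^t,\qquad U_n\text{ unitary and orthogonal}.
\end{equation}

The second is a special case of the similarity orbit theorem of Apostol, Herrero and
Voiculescu~\cite{AHV}, \cite[Theorem 9.1]{AFHV}.

\begin{Thm}\label{th:S}
Let $A$ and $B$ be operators with the same spectrum $\Sigma$. Suppose that $\Sigma$ has no
isolated points and that, for $\lambda\in\Sigma$, neither $A-\lambda$ nor $B-\lambda$ is
semi-Fredholm. Then $B$ is a norm limit of operators similar to $A$.
\end{Thm}

The semi-Fredholm condition holds for a normal operator whose spectrum has no isolated points.
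It also holds for a symmetric operator $A$ that is unitarily equivalent to $A^{(\infty)}$,
because the kernels of $A-\lambda$ and $(A-\lambda)^*$ are then either both zero or both infinite
dimensional.

\section{The main theorem}

\begin{Thm}\label{th:main}
Let $T$ be a symmetric operator on an infinite dimensional space $\HH$, and let $\eps>0$. There
exist a compact symmetric operator $K$ with $\|K\|<\eps$, a $C$-orthonormal sequence $(e_n)$,
distinct numbers $\lambda_n$ and integers $n_1<n_2<\cdots$, such that $(T+K)e_n=\lambda_ne_n$ and
\begin{equation}\label{eq:ces}
x=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\ \sum_{n\le n_k}[x,e_n]e_n\qquad\text{in norm, for every }x\in\HH.
\end{equation}
\end{Thm}

Applying $T+K$ to~\eqref{eq:ces}, we see that $(T+K)x$ is the sum, in the same sense, of the
series $\sum\lambda_n[x,e_n]e_n$. We deduce the theorem from the following one, which is proved
in Section~5.

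\begin{Thm}\label{th:norm}
Let $T$ be a symmetric contraction on a space of finite or infinite dimension, and let
$0<\delta\le1/2$. There exist an orthogonal operator $O$, and an operator $D$ which is diagonal
in a real orthonormal basis and has $m$ distinct eigenvalues, such that
\[
\|T-ODO^t\|\le\delta,\qquad m\le c\,\delta^{-2}\log\tfrac1\delta,\qquad
\|O\|^2\le\kappa(\delta):=\exp\bigl(c\,\delta^{-2}\log^2\tfrac1\delta\bigr).
\]
\end{Thm}

Thus $ODO^t$ has a $C$-orthonormal Riesz basis of eigenvectors. The size of $\kappa(\delta)$ plays
no role below, and we have not tried to improve it. What matters is that it does not depend on $T$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\|T\|\le1$ and $\eps\le1$. Choose positive numbers $\delta_k\le\eps/2$ that tend
to $0$ so slowly that $\kappa(\delta_k)/k\to0$. Fix an orthonormal basis $(f_k)$ of $\HH$. We construct
finite dimensional real subspaces $F_1\subset F_2\subset\cdots$, starting from any $F_1$ that contains $f_1$.

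Suppose $F_k$ is given, and let $S_k$ be the compression of $T$ to $F_k^\perp$. By
Theorem~\ref{th:norm} we have $S_k+E_k=ODO^t$, with $E_k$ symmetric, $\|E_k\|\le\delta_k$ and
$\|O\|^2\le\kappa(\delta_k)$. The operator $D$ has finitely many eigenspaces, all of them real. So the
finite dimensional space $O^tP_{F_k^\perp}TF_k$ lies in a finite dimensional real subspace $M$ that is
invariant for $D$. Put $M_k=OM$ and $\Delta_k=OP_MO^t$, and extend $\Delta_k$ and $E_k$ by $0$ on $F_k$.
Then $\Delta_k$ is a symmetric idempotent with range $M_k$, and
\begin{equation}\label{eq:Mk}
TF_k\subset F_k\oplus M_k,\qquad (S_k+E_k)M_k\subset M_k,\qquad \|\Delta_k\|\le\kappa(\delta_k).
\end{equation}
Let $F_{k+1}$ be a finite dimensional real subspace that contains $E_kM_k$ and $f_{k+1}$, and contains
$F_k\oplus M_k$ strictly. Let $Q_k$ be the orthogonal projection onto $F_{k+1}\ominus F_k$. We have
$\Delta_k=Q_k\Delta_k$, and transposition gives $\Delta_k=Q_k\Delta_kQ_k$.

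The $Q_k$ are mutually orthogonal, so $K'=\sum_kQ_kE_kQ_k$ is a compact symmetric operator with
$\|K'\|\le\eps/2$. It leaves each $F_k$ invariant and agrees with $E_k$ on $M_k$. By~\eqref{eq:Mk},
$F_k\oplus M_k$ is invariant for $T+K'$. Hence the symmetric idempotent
\[
\Pi_k=P_{F_k}+\Delta_k
\]
commutes with $T+K'$. The ranges of the $\Pi_k$ increase strictly, so that
$\Pi_{k+1}\Pi_k=\Pi_k$ and, by transposition, $\Pi_k\Pi_{k+1}=\Pi_k$. Since the $\Delta_k$ act on
mutually orthogonal subspaces,
\[
\Bigl\|\frac1N\sum_{k=1}^N\Pi_k-\frac1N\sum_{k=1}^NP_{F_k}\Bigr\|\le\frac1N\max_{k\le N}\kappa(\delta_k)\longrightarrow0 .
\]
As $P_{F_k}\to I$ strongly, the Ces\`aro means of the $\Pi_k$ tend strongly to $I$.

It remains to diagonalize $T+K'$ on the range $V_k$ of $\Pi_k-\Pi_{k-1}$, where $\Pi_0=0$. The form is
nondegenerate on the finite dimensional space $V_k$, so $V_k$ has a $C$-orthonormal basis. In this
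basis the matrix of $T+K'$ is symmetric. An arbitrarily small symmetric change of the matrix makes its
eigenvalues simple, and different from those already obtained on $V_1,\dots,V_{k-1}$. Extended by $0$ on
$\ker(\Pi_k-\Pi_{k-1})$, this change is a symmetric operator $K_k''$ of finite rank, and we may take
$\|K_k''\|<2^{-k-1}\eps$. Put $K=K'+\sum_kK_k''$. The eigenvectors of $T+K$ in $V_k$ form a basis of $V_k$
that is orthogonal for the form, and by nondegeneracy they can be normalized. List them for
$k=1,2,\dots$ as $(e_n)$, and let $n_k$ be the rank of $\Pi_k$. Then
$\Pi_kx=\sum_{n\le n_k}[x,e_n]e_n$, which proves~\eqref{eq:ces}.
\end{proof}

The next result uses the bound on $m$ instead of the bound on $O$.

\begin{Cor}\label{co:Sp}
Let $T$ be a symmetric operator, $p>2$ and $\eps>0$. There is a symmetric operator
$K\in\bigcap_{r>2}\SP_r$, with $\|K\|_p<\eps$, such that $T+K$ has a $C$-orthonormal system of
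eigenvectors with dense span.
\end{Cor}

\begin{proof}
We first claim that for any symmetric $S$, any vector $x$ and any $r>2$, there is a symmetric operator
$K$ of finite rank, with $\|K\|_r$ as small as we like, such that $x$ lies in the span of finitely many
$C$-orthonormal eigenvectors of $S+K$. Assume that $\|S\|\le1$, and write $S+E=ODO^t$ as in
Theorem~\ref{th:norm}. The component of $O^tx$ in each eigenspace of $D$ lies in a real subspace of
that eigenspace of dimension at most~$2$. So $x$ lies in the span $M$ of at most $2m$ $C$-orthonormal
eigenvectors of $S+E$. Let $Q$ be the orthogonal projection onto the smallest real subspace containing
$M$ and $EM$, and put $K=QEQ$. Then $K=E$ on $M$, and $\|K\|_r\le\delta(8m)^{1/r}$. This tends to $0$ with
$\delta$, because $r>2$. The claim is proved.

Now let $(x_k)$ be dense in $\HH$, and let $p\ge r_1\ge r_2\ge\cdots$ be numbers larger than $2$ that
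tend to $2$. Suppose that $T_{k-1}=T+K_1+\dots+K_{k-1}$ has $C$-orthonormal eigenvectors $e_1,\dots,e_n$
whose span contains $x_1,\dots,x_{k-1}$. The symmetric idempotent $\Pi=\sum_i[\,\cdot\,,e_i]e_i$ commutes
with $T_{k-1}$. Lemma~\ref{le:straight}, applied to $\Pi$ and $I-\Pi$, gives $O^tT_{k-1}O=S_0\oplus S$, where
$O$ maps the space of $S_0$ onto the range of $\Pi$. Apply the claim to $S$, to the corresponding
component of $O^tx_k$ and to $r_k$, and put $K_k=O(0\oplus K)O^t$. We can arrange that
$\|K_k\|_{r_k}<2^{-k}\eps$. The operator $K_k$ vanishes on $e_1,\dots,e_n$, and this system extends to a
finite $C$-orthonormal system of eigenvectors of $T_k$ whose span contains $x_k$. The sum $\sum_kK_k$ is
the required perturbation.
\end{proof}

\begin{remark}
The corollary fails for the trace class. Let $T$ be selfadjoint, and suppose that $K\in\SP_1$ and
that $T+K$ has a complete sequence of eigenvectors. If $P_n$ is the orthogonal projection onto the
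span of the first $n$ of them, then $\|(I-P_n)TP_n\|_1\le\|(I-P_n)K\|_1\to0$. Along a subsequence these
numbers are summable, so $T$ is a trace class perturbation of a direct sum of Hermitian matrices. By the
Kato--Rosenblum theorem, $T$ has no absolutely continuous spectrum. For normal $T$ the exponent $p=2$ is
admissible if the perturbation is not required to be symmetric, by Voiculescu's theorem~\cite{Vo79}.
\end{remark}

We also obtain an approximate version, in infinite dimension, of O'Loughlin's model~\cite{OL}. The
space $H^2\ominus\theta H^2$ carries its natural conjugation~\cite{GP}.

\begin{Cor}
Let $\theta(z)=\exp\frac{z+1}{z-1}$. Every symmetric operator on an infinite dimensional space is a norm
limit of operators $OAO^t$, with $O$ orthogonal and $A$ a truncated Toeplitz operator on
$H^2\ominus\theta H^2$.
\end{Cor}

\begin{proof}
The suitably normalized eigenvectors of a Clark unitary operator form a real orthonormal basis of
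$H^2\ominus\theta H^2$ (see~\cite{GP}), and every bounded operator that is diagonal in this basis is a
truncated Toeplitz operator~\cite[Section 12]{Sa}. So the operator $D$ of Theorem~\ref{th:norm}
satisfies $D\simeq A$ for such an operator $A$.
\end{proof}

\section{Algebraic approximants}

This section involves no symmetry and serves only as a tool. The estimates for approximate
diagonalization in~\cite{Da,BKMS} depend on the order of the matrix (see~\cite{DHS} and the last section
of~\cite{BKMS} for the question whether they must). We therefore prove the dimension-free estimate that
we need. Area measure in the plane is denoted by $|\cdot|$ and $d\mu$.

\begin{Lem}\label{le:var}
Let $A$ be a matrix with $\|A\|\le1$, and let $0<\delta\le1$. There is a diagonalizable matrix $B$, with
$\|B-A\|\le\delta$ and spectral radius at most $16/15$, such that
\begin{equation}\label{eq:weak}
\int_E|\langle(\lambda-B)^{-1}u,v\rangle|\,d\mu(\lambda)\le\frac{24}\delta\,|E|^{1/2}
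\end{equation}
for all unit vectors $u,v$ and all measurable sets $E\subset\CC$.
\end{Lem}

\begin{proof}
Let $\Psi(B)$ be the sum of the squared moduli of the eigenvalues of $B$, counted with multiplicity, and
let $\gamma=\delta^2/16$. Since $\Psi$ is continuous and $\Psi(B)\le\|B\|_2^2$, the function
$\gamma\Psi(B)-\|B-A\|_2^2$ attains its maximum. Let $B$ be a maximizer.

Put $f(\lambda)=\langle(\lambda-B)^{-1}u,v\rangle$ and $Y=\langle\,\cdot\,,v\rangle u$. Then
$\det(\lambda-B-\zeta Y)=(1-\zeta f(\lambda))\det(\lambda-B)$. For $|z|\le R$, the integral
$\frac2\pi\int_{|\lambda|<R}\log|\lambda-z|\,d\mu$ equals $|z|^2$ plus a constant depending on $R$. Hence, for
$|\zeta|=r$ and $R>\|B\|+r$,
\[
\Psi(B+\zeta Y)-\Psi(B)=\frac2\pi\int_{|\lambda|<R}\log|1-\zeta f|\,d\mu .
\]
Average over $|\zeta|=r$. The mean of $\log|1-\zeta f|$ is $\log^+(r|f|)$, which vanishes for $|\lambda|\ge R$.
The mean of $\|B+\zeta Y-A\|_2^2$ is $\|B-A\|_2^2+r^2$. By maximality,
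\[
\frac{2\gamma}\pi\int_\CC\log^+(r|f|)\,d\mu\le r^2\qquad(r>0).
\]
Taking $r=\sqrt e/t$, we obtain $|\{|f|>t\}|\le\pi e/(\gamma t^2)$ for all $t>0$. Thus $f$ has only simple
poles. Since $u$ and $v$ are arbitrary, $B$ is diagonalizable. Moreover,
\[
\int_E|f|\,d\mu\le\int_0^\infty\min\Bigl(|E|,\frac{\pi e}{\gamma t^2}\Bigr)dt=\frac{8\sqrt{\pi e}}\delta\,|E|^{1/2},
\]
which gives~\eqref{eq:weak}.

Write $B=\sum\lambda_jP_j$, with distinct eigenvalues $\lambda_j$ of multiplicities $m_j$, and put
$B^\sharp=\sum\bar\lambda_jP_j$. For any matrix $Y$ and small real $s$, the sum of the eigenvalues of $B+sY$
near $\lambda_j$ is $m_j\lambda_j+s\tr(P_jY)+O(s^2)$. By the Cauchy--Schwarz inequality,
\[
\Psi(B+sY)\ge\Psi(B)+2s\re\tr(B^\sharp Y)+O(s^2).
\]
Maximality now forces $(B-A)^*=\gamma B^\sharp$. If $x$ is a unit eigenvector for $\lambda_j$, this gives
$(1-\gamma)\lambda_j=\langle Ax,x\rangle$, whence $|\lambda_j|\le16/15$. Consequently
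\[
B^\sharp=-\frac1\pi\int_{|\lambda|<16/15}(\lambda-B)^{-1}\,d\mu .
\]
By~\eqref{eq:weak} we have $\|B^\sharp\|\le15/\delta$, and so $\|B-A\|\le\delta$.
\end{proof}

\begin{Prop}\label{pr:deg}
For $0<\delta\le1/2$ there is a monic polynomial $q_\delta$, of degree at most $c\,\delta^{-2}\log\frac1\delta$
and with roots in $\{|z|\le2\}$, such that every matrix $A$ with $\|A\|\le1$ is within $17\delta$ of a matrix
annihilated by $q_\delta$.
\end{Prop}

\begin{proof}
Take $B$ as in Lemma~\ref{le:var}. Tile the plane by half-open squares of side $\delta$, and let
$w_1,\dots,w_s$ be the centres of those that meet $\{|z|\le16/15\}$. Thus $s\le c\,\delta^{-2}$. The
eigenvectors of $B$ with eigenvalues in the first $j$ squares span an invariant subspace. The orthogonal
differences of these subspaces put $B$ in block upper triangular form, and the diagonal block $B_j$ has its
eigenvalues in the $j$-th square.

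Fix $j$ and put $N=B_j-w_j$. For $k\ge0$, the $j$-th diagonal block of
\[
\frac1\delta\int_\delta^{2\delta}\Bigl(\frac1{2\pi i}\oint_{|\lambda-w_j|=r}(\lambda-w_j)^k(\lambda-B)^{-1}d\lambda\Bigr)dr
\]
is $N^k$. By~\eqref{eq:weak}, applied to an annulus of area $3\pi\delta^2$, we get
$\|N^k\|\le12\,\delta^{-1}(2\delta)^k$.

We now approximate $N$ by a nilpotent matrix, using Rota's renorming in the spirit of~\cite{AFP}. The matrix
$X=\sum_{k\ge0}(4\delta)^{-2k}N^{*k}N^k$ satisfies $I\le X\le192\,\delta^{-2}I$ and $N^*XN\le(4\delta)^2X$. Let
$\ell$ be the least integer with $4^\ell>192\,\delta^{-2}$. For $1\le i\le\ell$ let $Q_i$ be the spectral
projection of $X$ for $[4^{i-1},4^i)$, and put $Y=\sum_i2^{i-1}Q_i$. Since $Y^2\le X\le4Y^2$, we have
$\|YNY^{-1}\|\le8\delta$. Hence, for $d\ge0$,
\[
\Bigl\|\sum_iQ_{i+d}NQ_i\Bigr\|=2^{-d}\Bigl\|\sum_iQ_{i+d}YNY^{-1}Q_i\Bigr\|\le2^{-d}\cdot8\delta .
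\]
So $N$ is within $16\delta$ of $\sum_{i<i'}Q_iNQ_{i'}$, whose $\ell$-th power is zero. Making this change in
every diagonal block moves $B$ by at most $16\delta$. The resulting matrix is annihilated by
$q_\delta(z)=\prod_j(z-w_j)^\ell$.
\end{proof}

\begin{Cor}\label{co:alg}
Every algebraic contraction $A$ is within $17\delta$ of an operator annihilated by $q_\delta^2$.
\end{Cor}

\begin{proof}
We use the staircase form of~\cite{DH}. Since $A$ and $A^*$ are algebraic, there are finite dimensional
subspaces $\{0\}=M_0\subset M_1\subset\cdots$ with dense union, invariant for $A$ when the index is odd and for
$A^*$ when it is even. Then $E_k=M_k\cap M_{k-1}^\perp$ is invariant for $A$ when $k$ is odd, and for $A^*$ when
$k$ is even. With respect to the decomposition $(\bigoplus_{k\text{ odd}}E_k)\oplus(\bigoplus_{k\text{ even}}E_k)$,
the operator $A$ is upper triangular, and both diagonal entries are direct sums of matrices. Apply
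Proposition~\ref{pr:deg} to each of these matrices.
\end{proof}

\section{Symmetric approximants}

To use Corollary~\ref{co:alg} without losing symmetry, we need the form~\eqref{eq:tri} with a small middle
block. A symmetric matrix with simple eigenvalues has no nonzero invariant isotropic subspace, so we must
first make eigenvalues collide.

\begin{Lem}\label{le:flow}
Let $S$ be a symmetric matrix and $\delta>0$. There is a symmetric matrix $S'$, with $\|S'-S\|\le\delta$, that
has a form~\eqref{eq:tri} in which the eigenvalues of the middle block are simple and belong to
$\Lambda=\delta(\ZZ+i\ZZ)$.
\end{Lem}

\begin{proof}
After a symmetric perturbation of norm less than $\delta/4$, we may suppose that $S$ has distinct eigenvalues
$\lambda_1,\dots,\lambda_n$. Let $\nu_i$ be a point of $\Lambda$ nearest to $\lambda_i$. Adding the inequalities
$|\lambda_i-\nu_i|^2\le|\lambda_i-\nu_j|^2$ and $|\lambda_j-\nu_j|^2\le|\lambda_j-\nu_i|^2$, we get
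$\re\bigl((\lambda_i-\lambda_j)\overline{(\nu_i-\nu_j)}\bigr)\ge0$. Hence the points
$\lambda_i(t)=(1-t)\lambda_i+t\nu_i$ are distinct for $0\le t<1$.

Let $Y$ be a symmetric matrix with distinct, labelled eigenvalues $z_1,\dots,z_n$, and let $P_1,\dots,P_n$ be its
Riesz idempotents. Take an orthonormal basis in which $Y$ is upper triangular with diagonal $z_1,\dots,z_n$. Let
$E$ be the operator whose matrix in this basis is diagonal, with entries $\nu_i-\lambda_i$, and put
$V(Y)=(E+E^t)/2$. Then $V(Y)$ is symmetric, depends smoothly on the labelled matrix $Y$, and has norm at most
$\delta/\sqrt2$. In the chosen basis $P_i$ is upper triangular, with a single nonzero diagonal entry, equal to $1$,
in position $i$. Since $P_i^t=P_i$, it follows that $\tr(P_iV(Y))=\tr(P_iE)=\nu_i-\lambda_i$.

Solve $\dot Y=V(Y)$ with $Y(0)=S$, continuing the labels along the solution. Since $\dot z_i=\tr(P_i\dot Y)$, we
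have $z_i(t)=\lambda_i(t)$. The solution is Lipschitz and its eigenvalues do not meet before time $1$. So it exists
on $[0,1)$ and has a limit $S'$ at $t=1$. This limit is symmetric, has its spectrum in $\Lambda$, and is within
$\delta$ of the original matrix.

Let $L$ be a maximal invariant isotropic subspace for $S'$, and let $S_0$ be the middle block
in~\eqref{eq:tri}. Suppose that $S_0$ has a multiple eigenvalue $\lambda$. If the eigenspace has dimension at
least $2$, it contains a vector $x\ne0$ with $[x,x]=0$. Otherwise there is an eigenvector of the form
$x=(S_0-\lambda)y$, and $[x,x]=[y,(S_0-\lambda)x]=0$. In both cases $L\oplus\CC x$ is invariant and isotropic,
which is a contradiction.
\end{proof}

\begin{Def}
A symmetric operator is \emph{split} if it has a form~\eqref{eq:tri} in which $A$ is algebraic and $\HH_0$ is
finite dimensional.
\end{Def}

\begin{Prop}\label{pr:split}
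Every symmetric operator $T$ is a norm limit of split operators.
\end{Prop}

\begin{proof}
We may assume that $\HH$ is infinite dimensional. Let $\mathcal F$ be the class of norm limits of split
operators. It is invariant under $\simeq$, because an orthogonal map preserves isotropic subspaces and their
annihilators. It contains $T_0\oplus h(A)$ whenever $T_0$ is a symmetric matrix and $A$ is a limit of algebraic
operators. Fix $\eta>0$ and put $\Omega=\{z:\dist(z,\sigma_e(T))<\eta\}$.

We first deal with the spectrum outside $\Omega$. The compact set $\{|z|\le\|T\|+\eta\}\setminus\Omega$ meets only
finitely many components of $\CC\setminus\sigma_e(T)$. Choose one point in each of them. If $z$ is such a point and
$(u_j)$ is an orthonormal basis of $\ker(T-z)$, then $F=\sum_j\langle\,\cdot\,,u_j\rangle Cu_j$ is symmetric. It maps
$\ker(T-z)$ onto $\ker(T-z)^*$, and so $T+tF-z$ is invertible for $t\ne0$. Treating the points in turn, with smaller
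and smaller $t$, we obtain a symmetric finite rank perturbation $T_1$ of $T$ such that $\|T_1-T\|<\eta$ and none of
the points lies in $\sigma(T_1)$. By the analytic Fredholm theorem, $\sigma(T_1)\setminus\Omega$ consists of finitely
many isolated eigenvalues of finite algebraic multiplicity. Lemma~\ref{le:straight}, applied to the corresponding
Riesz idempotent and its complement, gives
\[
T_1\simeq T_0\oplus S,
\]
where $T_0$ is a symmetric matrix and $S$ is symmetric with $\sigma(S)\subset\Omega$.

Let $R$ be associated with $T_1$ as in~\eqref{eq:V}, so that $\sigma(R)=\sigma_e(T)$. Take a sequence $(z_k)$, dense
in $\{|z|\le\eta\}$, in which each term is repeated infinitely often. Put
\[
B=\bigoplus_k(R+z_k),\qquad A=S^{(\infty)}\oplus B .
\]
Both operators are symmetric, have spectrum $\overline\Omega$, and are unitarily equivalent to their infinite
multiples. By Theorem~\ref{th:S}, $B$ is a limit of operators similar to $A$. By the same theorem, $A$ is a limit
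of operators similar to a normal operator, and hence a limit of algebraic operators. Now~\eqref{eq:h} shows that
\[
T_1\oplus B\simeq T_0\oplus S\oplus B\oplus B\simeq T_0\oplus S\oplus h(B),
\]
and that the last operator is a limit of operators orthogonally equivalent to
\[
T_0\oplus S\oplus h(A)\simeq T_0\oplus S\oplus A\oplus A\simeq T_0\oplus A\oplus A\simeq T_0\oplus h(A).
\]
Here the unpaired summand $S$ has been absorbed by $S^{(\infty)}$. Therefore $T_1\oplus B\in\mathcal F$. Since
$\|B-R^{(\infty)}\|\le\eta$, it follows from~\eqref{eq:V} that $\dist(T,\mathcal F)\le2\eta$. As $\eta$ is arbitrary,
$T\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
By rescaling $T$ and $\delta$, it is enough to assume that $\|T\|\le1/2$ and $\delta\le1/40$, and to obtain the
error $22\delta$.

Take a split operator within $\delta$ of $T$, apply Lemma~\ref{le:flow} to its middle block, and adjoin to $L$ the
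isotropic subspace so obtained. This gives a symmetric contraction within $2\delta$ of $T$, of the
form~\eqref{eq:tri}, in which $A$ is algebraic and $T_0$ has simple eigenvalues $\nu_1,\dots,\nu_d\in\Lambda$. In
particular, $d\le c\,\delta^{-2}$.

By Corollary~\ref{co:alg} we may replace $A$, at the cost $17\delta$, by an operator $A'$ annihilated by
$q_\delta^2=\prod_{j=1}^k(z-a_j)$. The kernels of the partial products $\prod_{i\le j}(A'-a_i)$ put $A'$ in block
upper triangular form, with diagonal blocks $a_jI$. Let $s=\delta/\sqrt{k+d}$. Fewer than $k+d$ discs of radius $s$
cannot cover a disc of radius $\delta$. So we can move the $a_j$ one after another, by at most $\delta$, to points
$b_j$ such that $b_1,\dots,b_k,\nu_1,\dots,\nu_d$ are at mutual distance at least $s$. We arrive at a symmetric
contraction $T'$, with $\|T'-T\|\le20\delta$, that is annihilated by
\[
p(z)=\prod_{j=1}^k(z-b_j)^2\prod_{i=1}^d(z-\nu_i),\qquad n:=\deg p\le c\,\delta^{-2}\log\tfrac1\delta .
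\]

The roots of $p$ lie in $\{|z|\le3\}$. Expanding $p(\lambda)-p(T')$ as a telescoping sum gives
$\|p(\lambda)(\lambda-T')^{-1}\|\le n7^n$ for $|\lambda|\le4$. On the circle of radius $s/2$ about a root we have
$|p|\ge(s/2)^n$. So the Riesz idempotents of $T'$ have norm at most $n(14/s)^n$. Lemma~\ref{le:straight} provides an
orthogonal operator $O'$ such that
\[
\|O'\|^2\le\beta:=n^2(14/s)^n,\qquad O'^tT'O'=\bigoplus_w(w+N_w).
\]
Here $w$ runs over the distinct roots of $p$, the summands act on real subspaces, and each $N_w$ is symmetric, with
$N_w^2=0$ and $\|N_w\|\le\beta+3$. Note that $\log\beta\le c\,\delta^{-2}\log^2\frac1\delta$.

It remains to remove the nilpotent parts. Let $\eta=\delta/\beta$, let $\chi$ be the indicator function of
$[\eta^2,\infty)$, and put $g(t)=\chi(t)/t$, with $g(0)=0$. For $N=N_w$ define
\[
N_1=N\chi(N^*N)=\chi(NN^*)N,\qquad N_2=g(N^*N)N^*=N^*g(NN^*).
\]
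These operators are symmetric, because $(N^*N)^t=NN^*$. They satisfy $N_1^2=N_2^2=0$, $N_1N_2N_1=N_1$ and
$N_2N_1N_2=N_2$. Also $\|N-N_1\|\le\eta$ and $\|N_2\|\le1/\eta$. Thus $N_w'=N_1+\eta^2N_2$ is symmetric, and
\[
\|N_w'-N_w\|\le2\eta,\qquad (N_w')^3=\eta^2N_w' .
\]
The spectral idempotents of $N_w'$ are $I-\eta^{-2}(N_w')^2$ and $\frac12\eta^{-2}((N_w')^2\pm\eta N_w')$, and their
norms are at most $c(\beta/\eta)^2$. By Lemma~\ref{le:straight}, $w+N_w'=O_wD_wO_w^t$, where $O_w$ is orthogonal,
$\|O_w\|^2\le c(\beta/\eta)^2$, and $D_w$ is diagonal in a real orthonormal basis, with at most three eigenvalues.

Put $O=O'\bigoplus_wO_w$ and $D=\bigoplus_wD_w$. Then $\|ODO^t-T'\|\le2\eta\beta=2\delta$, the operator $D$ has at most
$3n$ eigenvalues, and $\|O\|^2\le c\,\beta^5\delta^{-2}$. This proves the theorem.
\end{proof}

\section{An example}

We show that the Ces\`aro means in Theorem~\ref{th:main} cannot be replaced by partial sums. Let $V$ be the
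unilateral shift on $\EE=\ell^2$, and put $X_1=\re V$, $X_2=\im V$. Consider the operators $e^{tX_j}$, with
$t\in\ZZ$ and $j=1,2$. They form four rays issuing from $I$. Walking out and back along these rays, further each
time, we obtain a sequence $B_0=I,B_1,B_2,\dots$ that contains all of them, and in which every
$W_n=B_{n+1}B_n^{-1}$ is one of the operators $e^{\pm X_j}$. Define $A$ on $\EE\oplus\EE\oplus\cdots$ by
\[
A(x_0,x_1,\dots)=(0,W_0x_0,W_1x_1,\dots),
\]
and let $T=h(A)=A\oplus A^t$. Then $T$ is a bounded complex symmetric operator.

\begin{Thm}\label{th:example}
Let $K$ be any compact operator. There is no sequence of finite rank idempotents $\Pi_k$, commuting with $T+K$,
such that $\Pi_k\Pi_{k+1}=\Pi_{k+1}\Pi_k=\Pi_k$ and $\Pi_k\to I$ strongly. In particular, $T+K$ has no Schauder basis
of eigenvectors, even with parentheses.
\end{Thm}

\begin{proof}
Suppose that such a sequence exists. Then $M=\sup_k\|\Pi_k\|$ is finite. The ranges of the $\Pi_k^*$ increase, and
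their union is weakly dense, hence dense. So $\Pi_k^*\to I$ strongly as well. Write $Y_k\approx Z_k$ when
$\|Y_k-Z_k\|\to0$. Since $K$ is compact, $\Pi_kK\approx K\approx K\Pi_k$, and therefore $\Pi_kT\approx T\Pi_k$.

Let $J_n$ be the embedding of $\EE$ as the $n$-th coordinate of the space of $A$, and put $\Phi_k=J_0^*\Pi_kJ_0$.
These operators have finite rank and tend strongly to $I$. As $A$ is bounded below, $A^t$ is onto, and the range
of $T$ is $\ker J_0^*$. Thus $I-J_0J_0^*=TG$ for a bounded operator $G$, and
\[
J_0^*\Pi_k(I-J_0J_0^*)\approx J_0^*T\Pi_kG=0 .
\]
It follows that $\Phi_k^2\approx\Phi_k$.

Next, $T^nJ_0=J_nB_n$ and $J_n^*T^n=B_nJ_0^*$. So, for each fixed $n$,
\[
B_n\Phi_k=J_n^*T^n\Pi_kJ_0\approx J_n^*\Pi_kJ_nB_n,
\qquad\text{whence}\qquad\limsup_k\|B_n\Phi_kB_n^{-1}\|\le M .
\]
Let $\Phi$ be the class of $(\Phi_k)$ in the $C^*$-algebra of bounded sequences of operators modulo null sequences.
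The entire function $z\mapsto e^{zX_j}\Phi e^{-zX_j}$ is bounded by $M$ on $\ZZ$. Since $X_j$ is a selfadjoint
contraction, the function is bounded by $e^2M$ on $\CC$. By Liouville's theorem $\Phi$ commutes with $X_1$ and $X_2$,
and so with $V$ and $V^*$.

For large $k$, let $E_k$ be the Riesz idempotent of $\Phi_k$ for the part of its spectrum near $1$. It has finite
rank, and $E_k\approx\Phi_k$. Put $a_k=E_kVE_k$ and $b_k=E_kV^*E_k$. Then $b_ka_k\approx E_k$. The range of $E_k$ is
finite dimensional, so for large $k$ the operator $a_k$ is invertible on it, with inverse $(b_ka_k)^{-1}b_k$. Hence
$a_kb_k\approx E_k$ as well. This says that $E_k(I-VV^*)E_k\approx0$. But these operators tend strongly to
$I-VV^*\ne0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHV} C.~Apostol, L.~A. Fialkow, D.~A. Herrero and D.~Voiculescu, \emph{Approximation of Hilbert space operators, Vol.~II}, Research Notes in Mathematics 102, Pitman, 1984.

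\bibitem{AFP} C.~Apostol, C.~Foias and C.~Pearcy, \emph{That quasinilpotent operators are norm-limits of nilpotent operators revisited}, Proc. Amer. Math. Soc. \textbf{73} (1979), 61--64.

\bibitem{AHV} C.~Apostol, D.~A. Herrero and D.~Voiculescu, \emph{The closure of the similarity orbit of a Hilbert space operator}, Bull. Amer. Math. Soc. \textbf{6} (1982), 421--426.

\bibitem{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee and N.~Srivastava, \emph{Gaussian regularization of the pseudospectrum and Davies' conjecture}, Comm. Pure Appl. Math. \textbf{74} (2021), 2114--2131.

\bibitem{Berg} I.~D. Berg, \emph{An extension of the Weyl--von Neumann theorem to normal operators}, Trans. Amer. Math. Soc. \textbf{160} (1971), 365--371.

\bibitem{CFT} N.~Chevrot, E.~Fricain and D.~Timotin, \emph{The characteristic function of a complex symmetric contraction}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2877--2886.

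\bibitem{DH} K.~R. Davidson and D.~A. Herrero, \emph{The Jordan form of a bitriangular operator}, J. Funct. Anal. \textbf{94} (1990), 27--73.

\bibitem{DHS} K.~R. Davidson, D.~A. Herrero and N.~Salinas, \emph{Quasidiagonal operators, approximation, and $C^*$-algebras}, Indiana Univ. Math. J. \textbf{38} (1989), 973--998.

\bibitem{Da} E.~B. Davies, \emph{Approximate diagonalization}, SIAM J. Matrix Anal. Appl. \textbf{29} (2007), 1051--1064.

\bibitem{Ga} S.~R. Garcia, \emph{Three questions about complex symmetric operators}, Integral Equations Operator Theory \textbf{72} (2012), 3--4.

\bibitem{GPP} S.~R. Garcia, E.~Prodan and M.~Putinar, \emph{Mathematical and physical aspects of complex symmetric operators}, J. Phys. A \textbf{47} (2014), 353001.

\bibitem{GP} S.~R. Garcia and M.~Putinar, \emph{Complex symmetric operators and applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

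\bibitem{GP2} S.~R. Garcia and M.~Putinar, \emph{Interpolation and complex symmetry}, Tohoku Math. J. \textbf{60} (2008), 423--440.

\bibitem{He} D.~A. Herrero, \emph{Approximation of Hilbert space operators, Vol.~I}, second ed., Pitman Research Notes in Mathematics 224, Longman, 1989.

\bibitem{Kas} G.~G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{KA} F.~Kubo and T.~Ando, \emph{Means of positive linear operators}, Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{OL} R.~O'Loughlin, \emph{Semialgebraic dimension and truncated Toeplitz models for complex symmetric matrices}, arXiv:2607.14019.

\bibitem{Sa} D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper. Matrices \textbf{1} (2007), 491--526.

\bibitem{Vo76} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

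\bibitem{Vo79} D.~Voiculescu, \emph{Some results on norm-ideal perturbations of Hilbert space operators}, J. Operator Theory \textbf{2} (1979), 3--37.

\bibitem{WZ} C.~Wang and S.~Zhu, \emph{The Jordan algebra of complex symmetric operators}, arXiv:1912.10391.

\end{thebibliography}

\end{document}
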